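\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\def\E{{\mathbb E}}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\def\D{{\mathbb D}}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}
\def\Var{\operatorname{Var}}
\def\ep{\varepsilon}
\def\la{\lambda}
\def\La{\Lambda}
\newcommand{\st}[2]{\vskip4mm{\bf #1.} {\sl #2}\vskip3mm}

\begin{document}

\title{Zeros of entire characteristic functions of finite order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the sequences on which an entire characteristic function of a given finite order and finite type may vanish. This covers subgaussian, strictly subgaussian and bounded random variables. The least type is found up to a factor depending on the order, and exactly when few of the points are close to the imaginary axis. Among the consequences are a formula for the least order and a Beurling--Malliavin theorem for probability distributions. In the second part we describe complete zero sets, under a condition on their distance to the imaginary axis which cannot be weakened.
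\end{abstract}

\maketitle

\section{{\bf Introduction}}

\noindent
Let $X$ be a random variable whose Laplace transform
$$
L(z)=\E\,e^{zX},\qquad z=t+is\in\C,
$$
is an entire function. The characteristic function of $X$ is $L(iz)$. We work with $L$, so that real zeros of the characteristic function appear on the imaginary axis. The transform is positive on $\R$ and satisfies the ridge inequality
\begin{equation}
|L(t+is)|\le L(t). \tag{1.1}
\end{equation}
We call a non-empty sequence $\La\subset\C\setminus\R$ {\it admissible} if it has no finite limit points and is invariant under conjugation. Multiplicities are always counted.

Which admissible sequences occur as zeros? Answering a question of Linnik and Ostrovskii \cite{L-O}, Kamynin and Ostrovskii \cite{K-O} showed that, when the growth of $L$ is not restricted, there is only one condition: every vertical strip should contain $e^{o(r)}$ points with $|\la|\le r$. Russakovskii \cite{Ru} treated related classes of infinite order. For finite order, the indicators were described by Goldberg and Ostrovskii \cite{G-O}, but to our knowledge no criterion for the zeros was known.

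The question was taken up by Bobkov, Chistyakov and G\"otze \cite{B-C-G} for subgaussian random variables, defined by $\log L(t)=O(1+t^2)$, and for strictly subgaussian ones, defined by $L(t)\le e^{\Var(X)t^2/2}$. Going beyond Newman's class \cite{N}, they proved that a sequence which is symmetric in both axes, lies within the angle $\pi/8$ of the imaginary axis, and has $\sum|\la|^{-2}<\infty$, is the zero set of a strictly subgaussian law.

Our main result applies to all admissible sequences and all finite orders. For $\rho\ge1$, the {\it type} of a convex function $K$ on $\R$ is $\limsup_{|t|\to\infty}K(t)/|t|^\rho$. Let $T_\rho(\La)$ be the infimum of the types of $\log L$ over all entire Laplace transforms of probability distributions which vanish on $\La$, and possibly elsewhere. Thus $T_2(\La)<\infty$ means that $X$ can be chosen subgaussian, and $T_1(\La)$ is the infimum of $\|X\|_\infty$.

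\vskip4mm
{\bf Definition.} A convex function $K$ on $\R$ {\it dominates} $\La$ if
\begin{equation}
2\pi\sum_{\la\in\La,\ \Im\la>0}v(\la)\ \le\ \int_{-\infty}^\infty\Big(\int_0^\infty v(t+is)\,ds\Big)\,dK'(t) \tag{1.2}
\end{equation}
for every compactly supported $C^2$-function $v$ on the closed half-plane $s\ge0$ such that $v\ge0$ and $\Delta v\ge0$. We denote by $T^*_\rho(\La)$ the infimum of the types of such $K$.

\vskip4mm
These are linear inequalities of Jensen type for the counting measure of $\La$, in which positive definiteness plays no role. They turn out to be the only obstruction. Put
$$
d(t)={\rm dist}(t,\La),\qquad J_\rho(\La)=\limsup_{R\to\infty}\,\frac1{R^{\rho-1}}\int_{-R}^R\frac{dt}{d(t)^2}.
$$

\st{Theorem 1.1}{For every admissible $\La$ and every $\rho\ge1$,
$$
T^*_\rho(\La)\le T_\rho(\La)\le C_\rho\,T^*_\rho(\La),
$$
where $C_\rho$ depends on $\rho$ only. If $J_\rho(\La)=0$, then $T_\rho(\La)=T^*_\rho(\La)$. For $\rho=2$, the value of $T_2(\La)$ does not change if only strictly subgaussian distributions are allowed.}

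The condition $J_\rho(\La)=0$ holds for all $\rho>1$ if $\La$ lies in an angle
\begin{equation}
|\Im\la|\ge c\,|\la|\qquad(c>0). \tag{1.3}
\end{equation}
It also holds for $\rho=2$ if $|\Im\la|\to\infty$, and for $\rho>2$ if $\inf|\Im\la|>0$.

The next two theorems are explicit consequences. Write
$$
S(R)=\sum_{\la\in\La,\ |\la|\le R}\frac1{|\Im\la|}.
$$

\st{Theorem 1.2}{Let $\La$ be admissible and $\rho>1$. For $T_\rho(\La)<\infty$, it is sufficient that $S(R)=O(R^{\rho-1})$, and necessary that $S(R)=O(R^{\rho-1}\log R)$. Under $(1.3)$, the first condition is also necessary. In all cases, the infimum of the orders of the entire Laplace transforms vanishing on $\La$ equals
$$
1+\limsup_{R\to\infty}\frac{\log S(R)}{\log R}.
$$}

Now let $0<x_1<x_2<\dots\to\infty$. The Beurling--Malliavin density $D^*$ of $\{\pm x_n\}$ is the supremum of all $\beta\ge0$ for which there are disjoint intervals $I_k$, each containing at least $\beta|I_k|$ of these points, with $\sum|I_k|^2/(1+{\rm dist}(0,I_k)^2)=\infty$. By \cite{B-M}, $\pi D^*$ is the infimum of the exponential types of non-zero entire functions which are bounded on $\R$ and vanish at all $\pm x_n$. The same constant serves for probability distributions.

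\st{Theorem 1.3}{The infimum of $\|X\|_\infty$ over all random variables whose characteristic function vanishes at all but finitely many $x_n$ equals $\pi D^*$. In particular, all $x_n$ are zeros of the characteristic function of some bounded random variable, if and only if $D^*<\infty$.}

Forbidding additional zeros makes the problem rigid, since $L$ is then determined up to a factor $e^P$ with a polynomial $P$. We solve it for sequences such that
\begin{equation}
|\Im\la|\ge c\,\sqrt{\log(2+|\Re\la|)}\qquad(c>0). \tag{1.4}
\end{equation}

\st{Theorem 1.4}{Let $F$ be an entire function of finite order such that $F(0)=1$ and $|F(t+is)|\le F(t)$. If its zeros satisfy $(1.4)$, then, for all large $\gamma$, the function $F(z)\,e^{\gamma z^2/2}$ is the Laplace transform of a probability density.}

Under (1.4), a sequence is therefore the complete zero set of a Laplace transform of finite order exactly when it has a canonical product of finite genus which satisfies (1.1) after multiplication by some $e^P$. In the subgaussian case this takes the following form, where $n(r)$ counts the points with $|\la|\le r$ and
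$$
\Pi(z)=\prod_{\la\in\La}\Big(1-\frac z\la\Big)\exp\Big\{\frac z\la+\frac{z^2}{2\la^2}\Big\}.
$$

\st{Theorem 1.5}{An admissible sequence satisfying $(1.4)$ is the complete zero set of the Laplace transform of a subgaussian distribution, if and only if
\begin{equation}
n(r)=O(r^2),\qquad \sum_{|\la|\le r}\la^{-2}=O(1), \tag{1.5}
\end{equation}
and $|\Pi(t+is)|\le\Pi(t)\,e^{Cs^2}$ for some $C$. Under $(1.3)$, the conditions $(1.5)$ alone are necessary and sufficient. For a strictly subgaussian distribution, the only additional condition is that $\Pi\le1$ on $\R$.}

\st{Theorem 1.6}{Let $\psi:[0,\infty)\to[1,\infty)$ be non-decreasing, with $\psi(r)=o(\sqrt{\log r})$. There is an entire function of order $1$ which satisfies $(1.1)$, whose zeros obey $|\Im\la|\ge\psi(|\Re\la|)$, and whose zero set is not the complete zero set of any Laplace transform of finite order of a probability distribution.}

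So (1.4) cannot be weakened in Theorem 1.4. Without it we do not describe complete zero sets, although Theorem 1.1 still describes their subsets.

The closest earlier result in spirit is due to Bergweiler and Eremenko \cite{B-E}. They characterized the limit zero distributions of polynomials with positive coefficients by a ridge inequality for the potential, and their proof also sweeps the Riesz measure away from the ridge. Here the zeros are prescribed exactly, and one cannot pass to high powers. The Gaussian behavior of ridge functions in zero-free regions was established by Michelen and Sahasrabudhe \cite{M-S} and by Eremenko and Fryntov \cite{E-F}. Lemma 3.1 is a variant of their estimates in which the ridge inequality inside the strip is a conclusion. The duality in Proposition 2.3 is of a kind familiar from Khabibullin's work on uniqueness sets \cite{Kh}, and Section 4 is a form of the classical saddle point method, cf. \cite{Ha}, \cite{L-O}.

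The sections are as follows.

\vskip2mm
1. Introduction

2. Basic properties of ridge functions

3. Ridge functions harmonic in a strip

4. A sufficient condition for positivity

5. Sweeping away from the real axis

6. Proof of Theorem 1.1

7. Proof of Theorem 1.2

8. Real zeros and bounded random variables

9. Complete zero sets

10. Proof of Theorem 1.6

\vskip2mm
Throughout, $z=t+is$, $\D(z,r)$ is an open disc, $dA$ is the area measure, and $n_\La$ is the counting measure of $\La$. Positive constants $c,C$ may change from line to line. For standard facts of potential theory we refer to \cite{Ra}.

\section{{\bf Basic Properties of Ridge Functions}}

\noindent
A {\it ridge function} will mean a subharmonic function $u\not\equiv-\infty$ on $\C$ with $u(\bar z)=u(z)$ and $u(t+is)\le u(t)$. The main example is $\log|L|$. The restriction $K=u|_\R$ is finite, because lines are not polar, and convex, by the three lines theorem. We write
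$$
\nu=K'',\qquad \mu=\frac1{2\pi}\,\Delta u.
$$
By convexity, $R\,\nu([-R,R])\le K(2R)+K(-2R)-2K(0)$. So, if $K$ has type $b$,
\begin{equation}
\limsup_{R\to\infty}R^{1-\rho}\,\nu([-R,R])\le2^{\rho+1}b. \tag{2.1}
\end{equation}

\st{Lemma 2.1}{Let $u$ be a ridge function, $\ell$ a supporting line of $K$ at $\tau$, and $I=(\tau-2r,\tau+2r)$. Then
$$
\mu\big(\overline{\D}(\tau,r)\big)\le Cr\,\nu(I),\qquad \int_{\D(\tau,2r)}|u(z)-\ell(t)|\,dA\le Cr^3\,\nu(I)
$$
with an absolute constant $C$. The second bound also holds with $K$ in place of $\ell$.}

{\bf Proof.} On $I$ we have $0\le K-\ell\le2r\nu(I)$. The subharmonic function $w=u-\ell(t)$ thus vanishes at $\tau$ and is at most $2r\nu(I)$ in $\D(\tau,2r)$. Jensen's formula gives the first bound. The integral of $w$ over this disc is non-negative, so $\int|w|\le2\int w^+$. \qed

\st{Lemma 2.2}{If $u$ is a ridge function, $\mu\ge n_\La$, and $K$ has type $b$, then $J_\rho(\La)\le C_\rho\,b$.}

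{\bf Proof.} Put $I(t)=(t-2d(t),t+2d(t))$. Lemma 2.1 gives $1/d(t)\le C\nu(I(t))$. Choose $t_1,t_2,\dots$ successively, so that $t_k$ minimizes $d(t)$ among those $t\in[-R,R]$ for which $I(t)$ is disjoint from the intervals chosen before. The process terminates, since $d$ is bounded below on $[-R,R]$.

Given $t\in[-R,R]$, take the first $k$ for which $I(t)$ meets $I(t_k)$. Then $d(t_k)\le d(t)$ and $|t-t_k|\le4d(t)$. Hence, for $R\ge2d(0)$,
$$
\int_{-R}^R\frac{dt}{d(t)^2}\le\sum_k\int_\R\frac{25\,dt}{(|t-t_k|+d(t_k))^2}=\sum_k\frac{50}{d(t_k)}\le C\nu([-4R,4R]).
$$
Now apply (2.1). \qed

\st{Proposition 2.3}{A convex function $K$ dominates $\La$, if and only if there is a ridge function $u$ with $u|_\R=K$ and $\mu\ge n_\La$.}

{\bf Proof.} Let $\mathcal V$ be the cone of non-negative, compactly supported $C^2$-functions on $H=\{s\ge0\}$. For $v\in\mathcal V$, let $Q(v)$ be the right-hand side of (1.2) minus its left-hand side.

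Suppose that $u$ exists, and put $D=K(t)-u\ge0$. Let $v\in\mathcal V$ be subharmonic, and let $v_\delta=\theta(s/\delta)\,v$, where $0\le\theta\le1$ is smooth, $\theta=0$ on $[0,1]$ and $\theta=1$ on $[2,\infty)$. Then
$$
Q(v_\delta)\ge\int D\,\Delta v_\delta\,dA\ge-C\delta^{-2}\int_{{\rm supp}\,v\,\cap\,\{s\le2\delta\}}D\,dA.
$$
Covering the last set by the discs $\D(k\delta,4\delta)$ and using Lemma 2.1, we see that the last integral is $O(\delta^3)$. Hence $Q(v)\ge0$.

Conversely, assume (1.2), and for $g\in C_c(H)$ put
$$
p(g)=\inf\{Q(v):\ v\in\mathcal V,\ \Delta v\ge g\}.
$$
Such $v$ exist: for $k>R+2$, the function $(R-|z+i|)_+^k$ has a positive Laplacian at the points of $H$ where it is positive. The functional $p$ is sublinear, it is finite by (1.2), and $p(g)\le0$ for $g\le0$. By the Hahn--Banach theorem, there is a positive Radon measure $D$ on $H$ with
\begin{equation}
\int\Delta v\,dD\le Q(v),\qquad v\in\mathcal V. \tag{2.2}
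\end{equation}
Add to $D$ its reflection in $\R$, and apply (2.2) to $v(z)=\varphi(z)+\varphi(\bar z)$ with test functions $\varphi\ge0$. It follows that the distribution $u=K(t)-D$ satisfies $\Delta u\ge2\pi n_\La$. So $u$ is a subharmonic function, and $D=K(t)-u$ is a non-negative, lower semicontinuous function.

Finally, take $v=\varphi(t)(\delta-s)_+^3$ in (2.2), with a test function $\varphi\ge0$ on $\R$. After division by $\delta^2$ we get
$$
\int_\R\varphi(t)\int_0^1(1-y)\,D(t+i\delta y)\,dy\,dt=O(\delta).
$$
By Fatou's lemma and lower semicontinuity, $D=0$ almost everywhere on $\R$, and then everywhere on $\R$. \qed

\section{{\bf Ridge Functions Harmonic in a Strip}}

\noindent
The next lemma implies that the ridge inequality is preserved when the Riesz measure is swept out of a horizontal strip.

\st{Lemma 3.1}{Let $U$ be subharmonic in $\C$ and harmonic for $|s|<1$, with $U(\bar z)=U(z)$ and $\int_{\D(t,3)}|U|\,dA=O(e^{|t|})$. If $U(t+is)\le U(t)$ for $|s|>1$, then $U$ is a ridge function. Moreover, if $U=\Re\Phi$ in the strip, where $\Phi$ is analytic and real on $\R$, then
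\begin{equation}
|\Phi''(z)-\Phi''(\tau)|\le\tfrac12\,\Phi''(\tau)\qquad{\rm for}\ \tau\in\R,\ |z-\tau|\le\tfrac1{20}. \tag{3.1}
\end{equation}}

{\bf Proof.} Put $b(t)=U(t+i)$. A segment is not thin at its endpoint, so $b(t)=\limsup_{s\downarrow1}U(t+is)\le U(t)$. By the Riesz decomposition, the integral of $|U|$ over any segment in $\D(t,2)$ is $O(e^{|t|})$.

Apply the Poisson--Jensen formula in the rectangle $|t|<R$, $|s|<1$. On its vertical sides the harmonic measure has density $O(e^{-\pi R/2})$. Letting $R\to\infty$, we obtain
$$
U(t+is)=(P_s*b)(t),\qquad \widehat{P_s}(\xi)=\frac{\cosh s\xi}{\cosh\xi},\qquad 0\le s<1,
$$
where $P_s(x)=O(e^{-\pi|x|/2})$. In particular, $g=P_0*b-b\ge0$. For $0<s<1$, consider the positive kernels
$$
k_s(x)=\frac{\sin\pi s}{\cosh2\pi x+\cos\pi s},\qquad q(x)=\frac{\pi}{2\cosh^2\pi x}.
$$
Their Fourier transforms are $\sinh(s\xi/2)/\sinh(\xi/2)$ and $(\xi/2)/\sinh(\xi/2)$. Since $\cosh\xi-1=2\sinh^2(\xi/2)$, it follows that
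$$
P_0-P_s=k_s*k_s*(P_0-\delta_0),\qquad P_0''=2\,q*q*(P_0-\delta_0).
$$
The decay of the kernels allows us to convolve these identities with $b$. The first one gives $U(t)-U(t+is)=(k_s*k_s*g)(t)\ge0$. The second one gives, by analytic continuation,
$$
\Phi''(z)=\int_\R q(z-x)\,w(x)\,dx,\qquad w=2\,q*g\ge0,\quad|s|<\tfrac12.
$$
We have $|q'/q|=2\pi|\tanh\pi z|\le2\pi$ for $|s|\le\frac14$. So, for $|z-\tau|\le\frac1{20}$, the ratio $q(z-x)/q(\tau-x)$ differs from 1 by at most $e^{\pi/10}-1<\frac12$. This proves (3.1). \qed

\section{{\bf A Sufficient Condition for Positivity}}

\noindent
Given an entire function $L$ and a function $\Phi\in C^2(\R)$ with $\Phi''>0$, we put $\sigma=\sigma(\tau)=\sqrt{\Phi''(\tau)}$ and
$$
L_\tau(w)=L(\tau+w/\sigma)\,\exp\{-\Phi(\tau)-\Phi'(\tau)\,w/\sigma\}.
$$

\st{Proposition 4.1}{Suppose that $L$ is real on $\R$, that $1/\sigma(\tau)=O(1+|\tau|)$, and that
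\begin{equation}
\int_{|\Re w|<1}\big|L_\tau(w)-e^{w^2/2}\big|\,dA(w)\le1\qquad{\rm for\ all}\ \tau\in\R. \tag{4.1}
\end{equation}
Then $L$ is the Laplace transform of a continuous function $p\ge0$, $p\not\equiv0$, and $L(\tau)\le Ce^{\Phi(\tau)}$ on $\R$.}

{\bf Proof.} By (4.1), $L$ is integrable over every vertical strip of finite width. By the mean value inequality, it is integrable over vertical lines and tends to zero at infinity in such strips, and also $|L_\tau(0)|\le C$. Hence
$$
p(x)=\frac1{2\pi}\int_\R L(t+is)\,e^{-(t+is)x}\,ds
$$
is real, continuous and independent of $t$. It is $O(e^{-tx})$ for each $t$, and $L$ is its Laplace transform. Averaging over $|t-\tau|<1/\sigma$, we get for $x=\Phi'(\tau)$
$$
4\pi\sigma\,e^{\tau x-\Phi(\tau)}\,p(x)=\int_{|\Re w|<1}L_\tau\,dA\ge2\sqrt{2\pi}-1>0.
$$
If $x>\sup\Phi'$, averaging over $\tau<t<\tau+1/\sigma$ gives $|p(x)|\le Ce^{\Phi(\tau)-\tau x}/\sigma(\tau)$, which tends to zero as $\tau\to+\infty$. Likewise $p(x)=0$ for $x<\inf\Phi'$. By continuity, $p\ge0$ everywhere. \qed

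\vskip2mm
In the applications, $\Phi$ will be analytic in a disc $\D(\tau,a)$, with $|\Phi''|\le B\sigma^2$ there. Put $\Psi_\tau(w)=\Phi(\tau+w/\sigma)-\Phi(\tau)-\Phi'(\tau)\,w/\sigma$. The Schwarz lemma, applied to $\Psi_\tau''-1$, shows that
\begin{equation}
|\Psi_\tau(w)-w^2/2|\le\frac{B\,|w|^3}{\sigma a},\qquad|w|<\sigma a. \tag{4.2}
\end{equation}

\section{{\bf Sweeping Away from the Real Axis}}

\noindent
Theorems 1.1--1.3 rest on the following statement, whose proof occupies this section and the next.

\st{Proposition 5.1}{Let $\rho\ge1$ and $0<\ep\le1$. If $u$ is a ridge function, $\mu\ge n_\La$, and $K$ has a finite type $b$, then
$$
T_\rho(\La)\le(1+C_\rho\,\ep)\,b+C(\rho,\ep)\,J_\rho(\La).
$$}

In Sections 5--6, the constants $c,C$ depend on $\rho$ only. We use three parameters: $0<\eta<\frac1{100}$, $A\ge1$ and $R_0\ge1$. The first two will be chosen in terms of $\rho$ and $\ep$, and the last one is arbitrary. Put
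$$
h(t)=\eta\,\min\{d(t),(R_0+|t|)^{2/3}\},\qquad\Omega=\{|s|<h(t)\},\qquad r(t,x)=\Big|\int_t^x\frac{dy}{h(y)}\Big|.
$$
The closure of $\Omega$ does not meet $\La$. Since $h$ is $\eta$-Lipschitz, we have, with $r=r(t,x)$,
\begin{equation}
h(x)\le e^{\eta r}h(t),\qquad|t-x|\le r\,e^{\eta r}h(x). \tag{5.1}
\end{equation}
For $j\in\Z$, define $t_j$ by $\int_0^{t_j}dy/h(y)=j$, and let $I_j=[t_j,t_{j+1})$.

Consider the measure $\nu_1=\nu+Ah^{-2}\,dx$. By (2.1),
\begin{equation}
\limsup_{R\to\infty}R^{1-\rho}\,\nu_1([-R,R])\le Cb+A\eta^{-2}\big(J_\rho(\La)+6R_0^{-1/3}\big), \tag{5.2}
\end{equation}
which is finite by Lemma 2.2. With $N=\lceil2\rho\rceil$, define
$$
V(z)=\int_\R\frac{h(y)^{2N-1}}{((z-y)^2+h(y)^2)^N}\,d\nu_1(y),\qquad m(t)=h(t)^2\,V(t).
$$
The kernel has its poles on $\partial\Omega$ and is $O(|y|^{-(2N+2)/3})$ for $|y|\ge\max(1,2|z|)$. So $V$ is analytic in $\Omega$. We write $h_j=h(t_j)$ and $m_j=m(t_j)$. For some $\kappa=\kappa(\rho)\in(0,\frac18)$, we have
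\begin{align}
m(t)&\ge c\,\big(A+h(t)\,\nu([t-4h(t),t+4h(t)])\big), \tag{5.3}\\
m(x)&\le(1+2r)^{2N}\,e^{(2N+2)\eta r}\,m(t),\qquad r=r(t,x), \tag{5.4}\\
|V(z)-V(x)|&\le\tfrac12\,V(x),\qquad x\in\R,\ |z-x|\le2\kappa h(x). \tag{5.5}
\end{align}
To get (5.3), restrict the integral to $|y-t|\le4h(t)$. The other two bounds follow by comparing the kernels, using (5.1) and the inequality $|x-y\pm ih(y)|\ge h(x)/2$.

Let $G(z,\zeta)$ be the Green function of $\Omega$, extended by zero. We replace $u$ with
$$
U(z)=u(z)+\int_\Omega G(z,\zeta)\,d\mu(\zeta).
$$

\st{Lemma 5.2}{For every $\delta>0$ there is $\eta_0(\rho,\delta)>0$ such that the following holds for $\eta\le\eta_0$. After a change on a null set, $U$ is subharmonic in $\C$, with $\Delta U\ge2\pi n_\La$. In $\Omega$ we have $U=\Re\Phi_0$, where $\Phi_0$ is analytic and real on $\R$. For all real $\tau,t,s$,
\begin{gather}
U(\tau)\le K(\tau)+Cm(\tau),\qquad|\Phi_0''|\le CV(\tau)\ \ {\rm in}\ \D(\tau,h(\tau)/2), \tag{5.6}\\
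U(t+is)\le U(t)+\delta\,V(t)\min\{s^2,h(t)^2\}. \tag{5.7}
\end{gather}}

{\bf Proof.} Fix $\tau$ and write $h=h(\tau)$. A Brownian motion started at a point $x+iy\in\Omega$ leaves $\Omega$ before the time $h(x)^2$, and before its real part has moved by $r$-distance 1, with probability at least an absolute constant. Green's function is a multiple of the occupation density of the killed motion. The strong Markov property therefore gives
$$
\int_{\D(\tau,4h)}G(z,\zeta)\,dA(z)\le Ch^2\,e^{-\alpha\,r(\tau,\Re\zeta)}
$$
with an absolute constant $\alpha>0$. The part of $\Omega$ over $I_j$ lies in $\D(t_j,2h_j)$, so its $\mu$-measure is at most $Cm_j$, by Lemma 2.1 and (5.3). Assume that $(2N+2)\eta\le\alpha/2$. Summing over $j$ with the help of (5.4), and using Lemma 2.1 again, we find
\begin{equation}
\int_{\D(\tau,4h)}|U(z)-\ell(t)|\,dA\le Ch^2\,m(\tau), \tag{5.8}
\end{equation}
where $\ell$ supports $K$ at $\tau$.

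For $\zeta\in\Omega$, the function $G(z,\zeta)+\log|z-\zeta|$ is subharmonic in $\C$ and harmonic in $\Omega$. Hence $\Delta U\ge2\pi\mu|_{\C\setminus\Omega}$, and $\Delta U=0$ in $\Omega$. The subharmonic representative is symmetric, satisfies $U\ge u$, and equals $u$ outside $\overline\Omega$. Consequently,
\begin{equation}
U(t+is)\le U(t)\qquad{\rm for}\ |s|>h(t). \tag{5.9}
\end{equation}
Interior estimates for harmonic functions in $\D(\tau,0.9\,h)\subset\Omega$ turn (5.8) into (5.6). They also allow us to replace $\ell$ in (5.8) by the tangent line of $U|_\R$ at $\tau$.

To prove (5.7), consider the subharmonic functions
$$
U_\tau(w)=\frac{U(\tau+hw)-U(\tau)-U'(\tau)\,h\Re w}{m(\tau)}.
$$
If $x=\tau+hy$ with $|y|\le1/(4\eta)$, then $\frac34\le h(x)/h\le\frac54$, and $m(x)\le C(1+|y|)^{2N}m(\tau)$ by (5.4). So (5.6) gives $|U_\tau''(y)|\le C(1+|y|)^{2N}$. Together with (5.8) at the point $x$, this yields
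$$
\int_{\D(y,3)}|U_\tau|\,dA\le C(1+|y|)^{2N+2},\qquad|y|\le1/(4\eta).
$$

Suppose that (5.7) fails at $t=\tau$ along a sequence of data $(u,\La,A,R_0,\eta,\tau)$ with $\eta\to0$. By compactness (\cite{H2}, Section 3.2), a subsequence of the $U_\tau$ converges in $L^1_{\rm loc}$ to a subharmonic function $U_\infty$. In the strip $|\Im w|<1$ the limit is harmonic, and the convergence is locally uniform with all derivatives. By (5.9), $U_\infty(w)\le U_\infty(\Re w)$ for $|\Im w|>1$. Lemma 3.1 then shows that $U_\infty(iy)\le U_\infty(0)=0$ for all real $y$.

By Hartogs' lemma, $U_\tau(iy)\le o(1)$ uniformly for $|y|\le1$, and by (5.9), $U_\tau(iy)\le0$ for $|y|>1$. For $|y|\le\frac12$, the difference $U_\tau(iy)-U_\infty(iy)$ is even, vanishes at $0$, and has second derivative $o(1)$. Altogether, $U_\tau(iy)\le o(1)\min\{y^2,1\}$, a contradiction. \qed

\section{{\bf Proof of Theorem 1.1}}

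\noindent
{\bf Proof of Proposition 5.1.} Define $M$ in $\Omega$ by $M''=V$, $M(0)=M'(0)=0$, and put
$$
\Phi=\Phi_0+\ep M.
$$
We cut off $e^\Phi$ inside $\Omega$ and correct it to an entire function by solving a $\bar\partial$-equation. The singularities of the weight $e^{-2U}$ will produce the zeros.

\vskip2mm
{\bf The main term.} Let $\delta\le\ep/8$. For $|s|\le2\kappa h(t)$, (5.5) and (5.7) give
\begin{equation}
\Re M(z)\le M(t)-\tfrac14V(t)\,s^2,\qquad\Re\Phi(z)\le\Phi(t)-\tfrac\ep8\,V(t)\,s^2. \tag{6.1}
\end{equation}
Hence $\sigma^2=\Phi''(\tau)\ge\ep V(\tau)/4$, and $\sigma h(\tau)\ge c\sqrt{\ep A}$ by (5.3). By (5.5) and (5.6), $|\Phi''|\le CV(\tau)$ in $\D(\tau,2\kappa h(\tau))$.

Let $\chi(z)=\chi_0(|s|/(\kappa h(t)))$, where $0\le\chi_0\le1$ is smooth, $\chi_0=1$ on $[0,1]$ and $\chi_0=0$ on $[2,\infty)$. Then $\chi$ is locally Lipschitz and $|\bar\partial\chi|\le C/h(t)$. Apply (4.2) with $B=C/\ep$ and $a=2\kappa h(\tau)$. As $A\to\infty$, the function $\chi(\tau+w/\sigma)\,e^{\Psi_\tau(w)}$ tends to $e^{w^2/2}$ locally uniformly. By (6.1) and (5.4), for large $A$ its modulus in the strip $|\Re w|<1$ is at most $\exp\{1-c\ep(\Im w)^2\}$. Therefore
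\begin{equation}
\int_{|\Re w|<1}\big|\chi(\tau+w/\sigma)\,e^{\Psi_\tau(w)}-e^{w^2/2}\big|\,dA(w)\le\tfrac12 \tag{6.2}
\end{equation}
for all $\tau$, once $A$ is large in terms of $\rho$ and $\ep$.

\vskip2mm
{\bf The correction.} Put $B_j(t)=M(t)-M(t_j)-M'(t_j)(t-t_j)\ge0$. We claim that
\begin{equation}
m_j+B_j(t)\ge c\,\big(m(t)+A\,r(t,t_j)\big). \tag{6.3}
\end{equation}
For $r(t,t_j)\le1$ this follows from (5.3) and (5.4). Otherwise, note that $B_j(t)$ is the integral of $|t-x|\,V(x)$ over the points $x$ between $t_j$ and $t$. Where $r(t,x)\ge\frac12$, we have $|t-x|\ge h(x)/4$, so the integrand is at least $m(x)/(4h(x))$. Now use $m(x)\ge c\,m(t)$ for $r(t,x)\le1$, and $m(x)\ge cA$ everywhere.

By (5.4), $B_j(t)\le Cm(t)$ on $I_j$. Fix $\theta=\theta(\rho)\in(0,\frac12]$ so that $\theta B_j(t)\le\kappa^2m(t)/8$ there, and put
$$
f_j=1_{I_j}(t)\,e^\Phi\,\bar\partial\chi,\qquad W_j(z)=U(z)+\ep M(t)-\ep\theta B_j(t),\qquad q_j(z)=1+\frac{|z-t_j|^2}{h_j^2}.
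$$
The function $f_j$ is supported in $\D(t_j,2h_j)$, at points where $\kappa h(t)\le|s|\le2\kappa h(t)$. The first inequality in (6.1) thus gives
$$
|f_j|\le Ch_j^{-1}\exp\{W_j-c\ep m_j\}.
$$
For large $A$, the weight $2W_j-3\log q_j$ is subharmonic, because
$$
3\,\Delta\log q_j=\frac{12\,h_j^2}{(h_j^2+|z-t_j|^2)^2}\le\frac{24}{h(t)^2}\le\ep V(t).
$$
By H\"ormander's theorem (\cite{H1}, Theorem 4.4.2), for any subharmonic $\varphi$ on $\C$ and any $f\in L^2(e^{-\varphi})$, the equation $\bar\partial g=f$ has a solution with
$$
\int|g|^2e^{-\varphi}(1+|z|^2)^{-2}\,dA\le\int|f|^2e^{-\varphi}\,dA.
$$
Applying it in the variable $(z-t_j)/h_j$, we obtain $g_j$ with $\bar\partial g_j=f_j$ and
\begin{equation}
\int_\C|g_j|^2\,e^{-2W_j}\,q_j\,dA\le Ch_j^2\,e^{-c\ep m_j}. \tag{6.4}
\end{equation}

Consider the strip $S_\tau=\{|t-\tau|<1/\sigma\}$, where $1/\sigma\le\kappa h(\tau)$ for large $A$. By (5.7), $W_j(z)\le\Phi(t)+\delta m(t)-\ep\theta B_j(t)$. Also, $\int_{S_\tau}q_j^{-1}dA\le2\pi h_j/\sigma$. The Cauchy--Schwarz inequality, together with (6.3) and (6.4), gives
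$$
\sigma^2\int_{S_\tau}|g_j|\,e^{-\Phi(t)}\,dA\le C(\sigma h_j)^{3/2}\exp\big\{C\delta m(\tau)-c\ep\,\big(m(\tau)+A\,r(\tau,t_j)\big)\big\}.
$$
Here $(\sigma h_j)^2\le Cm(\tau)\,e^{2\eta r(\tau,t_j)}$. We now fix $\delta\le\ep/8$ so that $C\delta\le c\ep/2$ in the last exponent, and then take $\eta=\eta_0(\rho,\delta)$. Since $m(\tau)\ge cA$, summation over $j$ gives
\begin{equation}
\sigma^2\int_{S_\tau}\sum_j|g_j|\,e^{-\Phi(t)}\,dA\le Cm(\tau)^{3/4}\,e^{-c\ep m(\tau)}\le\tfrac16 \tag{6.5}
\end{equation}
for all $\tau$, if $A=A(\rho,\ep)$ is large enough. We fix such an $A$.

The series $\sum g_j$ converges in $L^1_{\rm loc}$, and $F=\chi e^\Phi-\sum g_j$ is entire by Weyl's lemma. Let $\la\in\La$ have multiplicity $k$. In a neighborhood of $\la$ we have $\chi=0$, all $g_j$ are analytic, and $U\le k\log|z-\la|+O(1)$. By (6.4), every $g_j$ vanishes at $\la$ to order at least $k$, and so does $F$. The function
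$$
L(z)=\tfrac12\big(F(z)+\overline{F(\bar z)}\big)
$$
therefore vanishes on $\La$ and is real on $\R$. The symmetrization does not change $\chi e^\Phi$. Since $\Psi_\tau\le1$ on $[-1,1]$, (6.2) and (6.5) imply (4.1). By Proposition 4.1, $L/L(0)$ is the Laplace transform of a probability density.

\vskip2mm
{\bf The type.} By Proposition 4.1 and (5.6),
$$
\log L(t)\le C+K(t)+Cm(t)+\ep M(t).
$$
The kernel defining $V$ has integral at most $\pi$ over $z\in\R$. Its decay and (5.2) give
$$
\int_{-R}^RV(x)\,dx\le\pi\,\nu_1([-2R,2R])+o(1).
$$
Hence $m(t)\le Ch(t)\int_t^{t+h(t)}V=o(|t|^\rho)$, while $M(t)\le|t|\int_{-|t|}^{|t|}V$. By (5.2), the type of $\log L$ is at most
$$
b+C\ep\,\big(b+A\eta^{-2}\,(J_\rho(\La)+R_0^{-1/3})\big).
$$
It remains to let $R_0\to\infty$. \qed

\vskip3mm
{\bf Proof of Theorem 1.1.} Proposition 2.3 with $u=\log|L|$ gives $T^*_\rho\le T_\rho$. Conversely, if $K$ dominates $\La$, the same proposition provides a ridge function to which Proposition 5.1 applies. Taking $\ep=1$ and using Lemma 2.2, we get $T_\rho\le C_\rho T^*_\rho$. If $J_\rho(\La)=0$, we let $\ep\to0$ instead.

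Finally, adding an independent bounded variable to a subgaussian $X$ keeps all its zeros and its type for $\rho=2$. In this way we may first make the mean and the third cumulant of $X$ vanish, so that
$$
\log L(t)-\tfrac12\Var(X)\,t^2\le C_X\min\{t^4,t^2\}.
$$
For $a\ge1$, we have $\frac12a^2t^2-\log\cosh(at)\ge c\,a^2\min\{t^4,t^2\}$. Adding a symmetric variable with values $\pm a$, for large $a$, thus produces a strictly subgaussian distribution. \qed

\section{{\bf Proof of Theorem 1.2}}

\noindent
{\bf Necessity.} Let $u=\log|L|$ and $T=\nu([-7R,7R])$, so that $T=O(R^{\rho-1})$. For $\delta\le R$, the points with $|\la|\le R$ and $\delta\le|\Im\la|<2\delta$ are covered by the discs $\D(k\delta,3\delta)$ with $|k\delta|\le R$. By Lemma 2.1, there are at most $C\delta T$ of them. They contribute at most $CT$ to $S(R)$, and there are none if $C\delta T<1$. Summing over dyadic $\delta$, we get $S(R)=O(R^{\rho-1}\log R)$. Lemma 2.1 also gives $n(R)=O(R^\rho)$, which under (1.3) implies $S(R)=O(R^{\rho-1})$.

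\vskip2mm
{\bf Sufficiency.} We have $n(r)\le rS(r)\le Cr^\rho$ for all $r>0$. Fix $p>\rho+1$, and put $\beta=\pi/(2p)$ and $\phi(z)=|\arg z-\pi/2|$. Let $\La_1$ consist of the points of $\La$ with $\phi\le\beta/4$, and let $G$ be the sum of the Green functions of the sector $\phi<\beta$ with poles at these points. For $\beta/3\le\phi(z)<\beta$,
$$
G(z)\le C\sum_{\la\in\La_1}\min\{|z/\la|,|\la/z|\}^p\le C|z|^\rho.
$$
As $G$ is harmonic there, $|\nabla G|\le C|z|^{\rho-1}$ for $\beta/2\le\phi\le3\beta/4$. Put $D_1=\chi(\phi)\,G$, with a smooth $\chi\ge0$ equal to 1 on $[0,\beta/2]$ and to 0 beyond $3\beta/4$. Near the origin, $D_1=O(|z|^p)$. Where $\chi$ is not constant, $|z|$ is comparable to $|t|$. Hence
$$
\Delta D_1\le-2\pi n_{\La_1}+C_1|t|^{\rho-2}.
$$

The remaining points in the upper half-plane satisfy $|\Re\la|\ge c_1|\la|$ with $0<c_1<1$. For each of them, put $r_\la=\frac12c_1\Im\la$ and
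\begin{equation}
D_\la(z)=\log\frac{r_\la}{|z-\la|}+\frac{|z-\la|^2-r_\la^2}{2r_\la^2}\quad{\rm in}\ \D(\la,r_\la), \tag{7.1}
\end{equation}
with $D_\la=0$ elsewhere. Then $D_\la\ge0$ and $\Delta D_\la=-2\pi\delta_\la+2r_\la^{-2}\,1_{\D(\la,r_\la)}$. Extend $D=D_1+\sum D_\la$ evenly in $s$, and let
$$
K''(t)=C_1|t|^{\rho-2}+\sum2r_\la^{-2}\,1_{\{|t-\Re\la|<r_\la\}}.
$$
Then $u=K(t)-D$ is a ridge function with $\mu\ge n_\La$. Since $r_\la\le\frac12|\Re\la|$, we have $\nu([-R,R])\le CR^{\rho-1}+CS(2R/c_1)$. So $K$ has finite type, and $T_\rho(\La)<\infty$ by Proposition 5.1 and Lemma 2.2.

The formula for the least order follows from the two implications, because an entire Laplace transform with zeros has order at least 1. \qed

\vskip3mm
{\bf Example 7.1.} The logarithm in Theorem 1.2 cannot be removed. For the lattice $\La=\Z+i(\Z+\frac12)$, the sum $S(R)$ is of order $R\log R$. The functions (7.1) with $r_\la=\frac12$ live on disjoint discs, so $K(t)=4t^2$ dominates $\La$. Hence the Laplace transform of some strictly subgaussian distribution vanishes on the whole lattice.

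\section{{\bf Real Zeros and Bounded Random Variables}}

\noindent
{\bf Proof of Theorem 1.3.} Finitely many missing zeros can be supplied by a polynomial factor, and boundedness on $\R$ is then restored by a power of $\sin(\ep z)/z$. So the infimum is at least $\pi D^*$. The last assertion of the theorem follows from the first, since $\cos(\pi z/(2x_n))$ is the characteristic function of a bounded variable.

For the upper bound, let $f\not\equiv0$ be an entire function of exponential type $a_0$, with $|f|\le1$ on $\R$ and $f(\pm x_n)=0$. Put $\La=\{\pm ix_n\}$. Let $u_0(z)$ be the average of the four functions $\log|f(\pm iz)|$, $\log|f(\pm i\bar z)|$, and let $\omega(y)=-u_0(iy)\ge0$.

We use two facts about the Cartwright class (\cite{Le}, Lectures 14--16). First, $\int\omega(y)(1+y^2)^{-1}dy<\infty$, and for some $0\le a\le a_0$, the difference $a|t|-u_0$ is the sum of
$$
D(z)=\frac1\pi\int_\R\frac{|t|\,\omega(y)}{t^2+(y-s)^2}\,dy
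$$
and the Green potential of the Riesz measure of $u_0$ in the two half-planes $\pm t>0$. Second, by Hayman's theorem, $u_0=a|t|+o(|z|)$ uniformly on a sequence of circles $|z|=R\to\infty$. As in Lemma 5.2, it follows that $a|t|-D$ is subharmonic, with Riesz measure at least $n_\La$. We use this representative of $D$. On the above circles, $D=o(R)$.

Write $r=|z|$. Take a smooth $0\le\theta\le1$ with $\theta=0$ on $[0,2]$ and $\theta=1$ on $[3,\infty)$, and put
$$
e_0(r)=\int_\R\frac{\omega(y)\,dy}{(r+|y|)^3},\qquad\beta(r)=\frac1\pi\int_\R\theta\Big(\frac{|y|}r\Big)\,\frac{\omega(y)}{y^2}\,dy.
$$
In the rest of the proof, constants are absolute. We have $|\beta'|+r|\beta''|\le Ce_0$ and $r|e_0'|+r^2|e_0''|\le Ce_0$. For $|y|\ge2r$, the Poisson kernel equals $|t|/(\pi y^2)+O(r^2|y|^{-3})$. For $|s|\le2|t|$, it is $O(1/r)$ for all $y$. Hence, with a suitable $C_0$, the function
$$
D_1=D-|t|\,\beta(r)+C_0\,r^2e_0(r),\qquad z\ne0,
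$$
satisfies
$$
D_1\ge0,\qquad D_1\le Cr^2e_0(r)\ \ {\rm for}\ |s|\le2|t|,\qquad\Delta(a|t|-D_1)\ge2\pi n_\La-Ce_0(r).
$$

Given $\delta>0$, there are arbitrarily large $R$ such that $D_1\le\delta R$ on the circle $r=R$ and $\int\omega(y)(R+|y|)^{-2}dy\le\delta$. The decreasing function
$$
e_1(r)=e_0(R+r)+\frac{\delta R^2}{(R+r)^3}
$$
then satisfies $\int_0^\infty e_1\le\delta$, and $e_0(r)\le Ce_1(r)$ for $r\ge R/4$.

Let $\Gamma=\{r\ge R,\ |s|\ge2|t|\}$. Take a smooth $0\le\chi\le1$, even in $s$, which equals 1 on $\Gamma$, vanishes if $r\le R/2$ or $|s|\le|t|$, and has $k$-th derivatives $O(r^{-k})$ for $k=1,2$. For large $C_1$, the function $D_2=C_1\chi\,r^2e_1(r)$ satisfies $D_2\ge D_1$ on $\partial\Gamma$. Moreover, $|\Delta D_2|\le Ce_1(r)$. Let $K_1$ be even, with $K_1''(t)=C_2\,e_1(|t|)$, and put
$$
u_k=a|t|+K_1(t)-D_k,\qquad k=1,2.
$$
For large $C_2$, the function $u_2$ is subharmonic in $\C$, and $\Delta u_1\ge2\pi n_\La$ for $r>R/4$. Also, $u_2\le u_1$ on $\partial\Gamma$, and $u_2\ge u_1$ for $r\le R/2$.

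Define $u=u_1$ on $\Gamma$, $u=u_2$ for $r\le R/2$, and $u=\max\{u_1,u_2\}$ elsewhere. By the gluing theorem, $u$ is subharmonic. It does not exceed $a|t|+K_1(t)$, with equality on $\R$. So $u$ is a ridge function, of type at most $a+C_2\delta$ for $\rho=1$. Its Riesz measure is at least the counting measure of $\La_R=\{\pm ix_n:x_n>R\}$. Since $J_1(\La_R)\le\pi/R$, Proposition 5.1 gives
$$
T_1(\La_R)\le(1+C\ep)(a_0+C_2\delta)+\pi\,C(1,\ep)/R.
$$
Let $R\to\infty$, then $\ep,\delta\to0$, and take the infimum over $f$. \qed

\section{{\bf Complete Zero Sets}}

\noindent
{\bf Proof of Theorem 1.4.} Here the constants may depend on $F$, but not on $\tau$ or $\gamma$. Let $u=\log|F|$ and $K=u|_\R$. We first find $a=a(\tau)\ge c\sqrt{\log(2+|\tau|)}$ such that $F$ has no zeros in $\D(\tau,a)$ and
\begin{equation}
|(\log F)''(z)-K''(\tau)|\le\tfrac12K''(\tau)+C_1,\qquad z\in\D(\tau,a). \tag{9.1}
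\end{equation}
For bounded $\tau$, a small constant $a$ will do. For large $|\tau|$, put $h=\frac12c_0\sqrt{\log(2+|\tau|)}$, where $c_0$ is the constant in (1.4). The zeros in the strip $|s|<h$ satisfy $|\Re\la|\le|\tau|/4$, so there are at most $|\tau|^C$ of them. Let $G$ be the sum of the Green functions of this strip with poles at these zeros, extended by zero.

The function $U=u+G$ is subharmonic in $\C$ and harmonic in the strip. Outside the strip, $U(z)=u(z)\le u(t)\le U(t)$. Thus Lemma 3.1 applies to $U(hz)$, the growth condition being a consequence of Lemma 2.1. In $\D(\tau,h)$, the function $G$ is harmonic and $0\le G\le|\tau|^Ce^{-c|\tau|/h}\le1$. So (3.1) implies (9.1) with $a=h/20$.

Integrating (9.1) over a short interval around $\tau$, we also get
$$
K''(\tau)\le C+C\nu([\tau-1,\tau+1])\le(2+|\tau|)^C.
$$

Now let $L=Fe^{\gamma z^2/2}$ with $\gamma\ge2C_1+1$, and let $\Phi=\log L$. Then $\sigma^2=K''(\tau)+\gamma$, and $|\Phi''-\sigma^2|\le\sigma^2/2$ in $\D(\tau,a)$. Since $\sigma a\ge c\sqrt\gamma$, (4.2) shows that $L_\tau(w)\to e^{w^2/2}$ as $\gamma\to\infty$, locally uniformly in $w$ and uniformly in $\tau$.

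Let $\gamma$ be large and $|\Re w|<1$. If $|\Im w|\le\sigma a/2$, the bound on $\Phi''$ gives $|L_\tau(w)|\le\exp\{1-(\Im w)^2/4\}$. For the other $w$, the ridge inequality for $F$ gives $|L_\tau(w)|\le\exp\{1-\gamma(\Im w)^2/(2\sigma^2)\}$. The integral of $|L_\tau|$ over these $w$ is at most
$$
C\,\frac\sigma{\sqrt\gamma}\,e^{-\gamma a^2/8}\le C\,(2+|\tau|)^{C-c\gamma},
$$
which tends to zero uniformly in $\tau$. Hence (4.1) holds for large $\gamma$, and Proposition 4.1 applies. \qed

\vskip3mm
{\bf Proof of Theorem 1.5.} By Lindel\"of's theorem (\cite{Le}, Lecture 5), an entire function of order at most 2 is $O(e^{C|z|^2})$ for some $C$, if and only if its zeros satisfy (1.5). So, if $X$ is subgaussian and $\La$ is the zero set of $L$, then (1.5) holds. Since $\log\Pi(z)=O(z^3)$ near the origin, Hadamard's factorization reads
\begin{equation}
L(z)=\Pi(z)\,\exp\big\{z\,\E X+\tfrac12\Var(X)\,z^2\big\}. \tag{9.2}
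\end{equation}
The bound on $\Pi$ now follows from (1.1). Conversely, under the stated conditions Theorem 1.4 applies to $F=\Pi\,e^{Cz^2}$, and the resulting distribution is centered and subgaussian. By (9.2), a centered $X$ is strictly subgaussian exactly when $\Pi\le1$ on $\R$.

Finally, assume (1.3) and (1.5). For small $c'>0$, all points of the region $|s|\le c'(1+|t|)$ satisfy $|z-\la|\ge c\,(|z|+|\la|)$ for every $\la\in\La$. In this region the sum
$$
(\log\Pi)''(z)=\sum_{\la\in\La}\Big(\frac1{\la^2}-\frac1{(\la-z)^2}\Big)
$$
is bounded. Indeed, the terms with $|\la|\le2|z|$ add up to $O(1)$ by (1.5), and the other terms are $O(|z|/|\la|^3)$. Hence $|\log\Pi(t)|\le Ct^2$, and $|\Pi(t+is)|\le\Pi(t)\,e^{Cs^2}$ in the region. Outside it we have $1+|z|^2\le Cs^2$, and the same inequality follows from $\log|\Pi(z)|\le C(1+|z|^2)$. \qed

\section{{\bf Proof of Theorem 1.6}}

\noindent
The construction uses a function whose modulus has, on the imaginary axis, a second maximum as high as the one at the origin, but flatter.

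\st{Lemma 10.1}{Let $R(z)=(1+\cosh z)\sinh^2z$ and $g=1+R/33$. Then $|g(t+is)|\le g(t)$.}

{\bf Proof.} Put $a=\cosh t$, $x=\cos s$ and $E=-R(is)=(1+x)^2(1-x)\in[0,2]$. We have $4R(z)=\cosh3z+2\cosh2z-\cosh z-2$. Since $\cosh3t\ge\cosh2t\ge a$, this gives
$$
R(t)-\Re R(z)\ge aE\ge E.
$$
Next, $|R(z)|=(a+x)^2(a-x)$, so that
$$
|R(z)|-R(t)=E-(1-x)(a-1)(a-x).
$$
If $a\ge3$, the right-hand side is not positive, and the claim follows. If $a\le3$, then $R(t)\le32$ and $|R(z)|^2-R(t)^2\le66E$. Hence $g(t)^2-|g(z)|^2\ge2E/33-66E/33^2=0$. \qed

\vskip3mm
The function $g_1(z)=264\,e^{3z}g(z)$ is a polynomial in $e^z$ with constant term 1, and it satisfies (1.1). Its zeros lie in a set $\{|t|\le C_1,\ |s|\ge c_1\}$ with $0<c_1\le1$. Put
$$
h_k=\psi(2t_k)/c_1,\qquad n_k=\lceil\exp(kh_k^2)\rceil,
$$
where $t_1$ is large and the $t_k$ increase so fast that $t_{k+1}\ge4t_k$, $C_1h_k\le t_k/2$ and $k^2h_k^2\le\log t_k$. The assumption on $\psi$ makes this possible. Note that $n_k\le2t_k^{1/k}$. Define
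$$
F(z)=\prod_{k\ge1}g_1\Big(\frac{z-t_k}{h_k}\Big)^{n_k}.
$$
For $t\le t_k/2$, the logarithm of the $k$-th factor is $O(n_k\,e^{-t_k/(2h_k)})$, and these bounds are summable. So $F$ is entire and satisfies (1.1). It has order 1, since $\log F(t)\le C+C(1+|t|)\sum_{t_k\le2t}n_k$. The zeros of the $k$-th factor satisfy $|\Re\la|\le2t_k$ and $|\Im\la|\ge\psi(2t_k)$, as required.

We have $|g_1(z)|/g_1(t)=1+O(e^{-|t|})$. On the line $t=t_k$, all factors but the $k$-th one therefore contribute a bounded amount to $\log|F(z)/F(t_k)|$, and
\begin{equation}
c\,g(iy)^{n_k}\le\frac{|F(t_k+ih_ky)|}{F(t_k)}\le g(iy)^{n_k},\qquad y\in\R. \tag{10.1}
\end{equation}

Suppose that a Laplace transform $L$ of finite order has the same zeros as $F$. Then $L=Fe^P$ with a real polynomial $P$. By Marcinkiewicz's theorem \cite{M}, if the order of $L$ exceeds the convergence exponent of its zeros, then it is at most 2. Thus $\deg P\le2$.

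The function $\varphi(y)=|L(t_k+ih_ky)/L(t_k)|^2$ is a characteristic function. Since $w(y)=(1-|y|)_+$ has a non-negative Fourier transform,
$$
\int_\R\varphi(y)\,w(y-\pi)\,dy\le\int_\R\varphi(y)\,w(y)\,dy.
$$
But $g(iy)=1-\frac1{33}(1+\cos y)\sin^2y$ is at least $1-C(y-\pi)^4$ near $\pi$, and at most $1-cy^2$ on $[-1,1]$. By (10.1), the last inequality implies
$$
n_k^{-1/4}\le C\,e^{Ch_k^2}\,n_k^{-1/2},
$$
with $C$ independent of $k$. As $n_k\ge\exp(kh_k^2)$ and $h_k\ge1$, this is false for large $k$. \qed

\end{document}
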